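\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cY{\mathcal{Y}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\eee}{\mathrm e}
\newcommand{\ud}{\mathrm{\,d}}
\newcommand{\vD}{\mathrm{D}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short construction of two-bubble solutions \\ for the energy-critical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

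\begin{document}

\begin{abstract}
We give a short proof of Jendrej's theorem that the focusing energy-critical Schr\"odinger equation in dimension $N\geq 7$ has a radial pure two-bubble solution. As $t\to-\infty$, this solution converges to a sum of two ground states with orthogonal phases, at scales $1$ and $c|t|^{-\frac{2}{N-6}}$. The remainder is controlled by one almost monotone functional, whose derivative is obtained from the antisymmetry of the symplectic form and the scale invariance of the energy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
Let $N\geq 7$. This paper is about radial solutions of the focusing energy-critical Schr\"odinger equation
\begin{equation}\label{eq:nls}
i\partial_t u+\Delta u+f(u)=0,\qquad f(u):=|u|^{p-1}u,\qquad p:=\frac{N+2}{N-2},\qquad (t,x)\in\bR\times\bR^N.
\end{equation}
Let $\cE$ be the radial subspace of $\dot H^1(\bR^N;\bC)$, with the norm $\|g\|_\cE:=\|\nabla g\|_{L^2}$. In terms of the conserved energy
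\[
E(u):=\int_{\bR^N}\Big(\frac12|\nabla u|^2-F(u)\Big)\ud x,\qquad F(u):=\frac{|u|^{p+1}}{p+1},
\]
the equation reads $i\partial_tu=\vD E(u)$. The energy is invariant under changes of phase and under the scaling $v_\lambda(x):=\lambda^{-\frac{N-2}{2}}v(x/\lambda)$. The local theory, which goes back to Cazenave and Weissler \cite{CW}, is recalled in Appendix~\ref{sec:cauchy}.

The \emph{ground states}, or \emph{bubbles}, are the stationary solutions $\eee^{i\theta}W_\lambda$, where
\[
W(x):=\Big(1+\frac{|x|^2}{N(N-2)}\Big)^{-\frac{N-2}{2}}.
\]
The dynamics below the energy $E(W)$ was described by Kenig and Merle \cite{KM} and by Killip and Visan \cite{KV10}. Radial solutions of energy exactly $E(W)$ were studied by Duyckaerts and Merle \cite{DM} and by Li and Zhang \cite{LZ}.

At the energy $2E(W)$, Jendrej \cite{J17} found solutions which decompose asymptotically into two bubbles and no radiation. Jendrej, Li and Xu have since extended his strategy to $N=6$ \cite{JLX6} and obtained two-bubbles for the Hartree equation \cite{JLXH}. Towers of arbitrarily many bubbles were constructed, using higher Sobolev norms, by Hwang and Kim \cite{HK} for wave maps and by Yin \cite{Yin} for Schr\"odinger maps.

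\subsection{Main result}
Our purpose is to give a simpler proof of the theorem of \cite{J17}. With $B$ denoting the Beta function, set
\[
\kappa:=\bigg(\frac{N-6}{N\,B\big(\frac{N-4}{2},\frac N2\big)}\bigg)^{\frac{2}{N-4}},\qquad \bar\lambda(t):=\frac1\kappa(\kappa|t|)^{-\frac{2}{N-6}}.
\]

\begin{mainthm}\label{thm:main}
Let $N\geq7$. There are $T_0<0$, $C>0$ and a solution $u\in C((-\infty,T_0];\cE\cap L^2)$ of \eqref{eq:nls} such that
\begin{equation}\label{eq:main}
\big\|u(t)-\big({-}iW+W_{\bar\lambda(t)}\big)\big\|_\cE\leq C|t|^{-\frac{1}{N-6}}\qquad\text{for all }t\leq T_0.
\end{equation}
\end{mainthm}

\begin{remark}
The constant $\kappa$ is that of \cite{J17}, where the error is bounded by $C|t|^{-\frac{1}{2(N-6)}}$.
\end{remark}

\begin{remark}
Apart from textbook results, the proof uses only the local Cauchy theory and the two spectral facts (S1), (S2) about a single bubble stated in Section~\ref{ssec:lin}. No lemma of \cite{J17} is assumed.
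\end{remark}

\subsection{Outline of the proof}
We keep the framework of \cite{J17}. The solution is a weak limit of solutions starting at earlier and earlier times, as in Merle \cite{Merle} and Martel \cite{Martel}. Each of them is written $u=U+g$, where $U=U_1+U_2$ is a modulated pair of bubbles and $g$ is symplectically orthogonal to the family of such pairs. The unstable directions are handled by a topological argument, as in \cite{CMM}.

The main task is to bound $g$. Let $\lambda$ be the scale of the small bubble $U_2$. A naive energy estimate produces a term of size $(\lambda'/\lambda)\|g\|_\cE^2$, and Gronwall's inequality then loses an uncontrolled power of $\lambda$. In \cite{J17}, $g$ is bounded in terms of the phase of $U_2$ through an expansion of $E(U)$. The phase is bounded in turn through a refined modulation equation and a virial correction. That correction needs a specially designed, almost convex weight, a Pohozaev-type estimate for this weight, and localized coercivity inequalities.

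We also use a virial correction, but none of this apparatus. We estimate directly
\[
\Psi:=E(u)-E(U)+\beta P,\qquad P:=\frac12\Big\la h,i\Big(\frac N2+x\cdot\nabla\Big)h\Big\ra,\qquad h:=\chi_2g,
\]
where $\beta\simeq\lambda'/\lambda$ and $\chi_2$ is a slowly varying cut-off between the two scales. The identity $\la i\partial_tU,\partial_tU\ra=0$ shows that $E(u)-E(U)$ has derivative $\beta X$, up to negligible errors, for an explicit quantity $X=O(\|g\|_\cE^2)$. Since we cut off the function rather than the vector field, $P$ involves the exact generator of dilations, and scale invariance gives $P'\leq-X$ up to negligible errors. Hence $\Psi$ is almost nonincreasing. We never expand $E(U)$, and the phase obeys a stable ordinary differential equation in which $g$ is an error term. The same cut-off gives the coercivity of $\Psi$, from one inequality for one bubble.

There are two further savings. We stop each solution when $\lambda$ reaches a fixed value and translate in time afterwards, so there is no need to shoot in $\lambda$. We also pass to the limit with the small data theory alone, without profile decompositions.

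Several ingredients have precedents. Mixed energy--virial functionals were used by Rapha\"el and Szeftel \cite{RS}, and for two-bubbles of wave equations by Jendrej \cite{J19}. The symplectic cancellation is familiar from the motion of solitons in a potential, see for instance \cite{FGJS}. For logarithmic cut-offs in Morawetz estimates, see \cite{Yin} and the references there. Identity \eqref{eq:scale} below is the unlocalized form of one used in \cite{J17}.

\subsection{Notation}
All functions are radial and all vector spaces are real. We write $\la v,w\ra:=\Re\int_{\bR^N}\bar vw\ud x$ and
\[
k:=\frac{N-2}{2},\qquad \sigma:=\frac{N+2}{4},\qquad \Lambda:=k+x\cdot\nabla,\qquad\Lambda_0:=\Lambda+1.
\]
Thus $k(p-1)=2$, $k+1=\frac N2$ and $\lambda\partial_\lambda v_\lambda=-\Lambda v_\lambda$. The operator $\Lambda_0$ is antisymmetric, so $\la\Lambda W,W\ra=-\|W\|_{L^2}^2$. The assumption $N\geq7$ gives $p<2$, $k\geq\frac52$ and $\frac N4<\sigma<k$.

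Source terms are measured in the norm $\|e\|_*:=\||x|e\|_{L^2}$. Note that $\|W\|_*<\infty$ because $N\geq7$. Hardy's inequality and the radial bound $|x|^k|g(x)|\lesssim\|g\|_\cE$ give
\begin{equation}\label{eq:star}
|\la e,g\ra|+|\la e,\Lambda g\ra|\lesssim\|e\|_*\|g\|_\cE,\qquad
\|Vg\|_*\lesssim\||x|^2V\|_{L^\infty}\|g\|_\cE,\qquad
\||g|^p\|_*\lesssim\|g\|_\cE^p.
\end{equation}
We use these bounds throughout, often without mention. The constants $c,C>0$, and those implicit in $\lesssim$, $\sim$ and $O$, depend only on $N$. The number $\lambda_0>0$ is chosen small depending only on $N$.

\section{Variational estimates}

\subsection{Linearization at one bubble}\label{ssec:lin}
For $a\in\bC$, let $f'(a)$ be the real differential of $f$ at $a$. It is symmetric, being the Hessian of $F$. Put $R(a,z):=f(a+z)-f(a)-f'(a)z$. Then
\begin{equation}\label{eq:pointwise}
|f'(a+z)-f'(a)|\lesssim\min\big(|z|^{p-1},|a|^{p-2}|z|\big),\qquad
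|R(a,z)|\lesssim\min\big(|z|^p,|a|^{p-2}|z|^2\big).
\end{equation}
Indeed, by homogeneity we may take $|a|=1$. The first bound then follows from smoothness if $|z|\leq\frac12$, and from $|f'(a+z)|+|f'(a)|\lesssim|z|^{p-1}\lesssim|z|$ otherwise. The second follows by integration.

Let $L_W:=-\Delta-f'(W)$. By the symmetries, $L_W(iW)=L_W(\Lambda W)=0$. We quote two known facts.
\begin{itemize}
\item[(S1)] One has $\la L_Wg,g\ra>0$ for every nonzero $g\in\cE$ which is orthogonal in $\cE$ to $W$, $iW$ and $\Lambda W$. This holds because the first two radial eigenvalues of $-\Delta v=\omega W^{p-1}v$ are $1$ and $p$, and are simple with eigenfunctions $W$ and $\Lambda W$; see \cite{BE,Rey}.
\item[(S2)] There are $\nu>0$ and nonzero radial Schwartz functions $\cY^\pm$ such that $L_W\cY^\pm=\mp i\nu\cY^\pm$; see \cite[Lemma 5.1]{DM}, and \cite{LZ,CFR} for high dimensions.
\end{itemize}
The elements of $\cB:=\{iW,\Lambda W,\cY^+,\cY^-\}$ are eigenfunctions of $iL_W$ with eigenvalues $0,0,\nu,-\nu$, and are linearly independent. Each $\varphi\in\cB$ satisfies $|\varphi|+|\Lambda\varphi|\lesssim W$.

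\begin{lemma}\label{lem:one}
For all $g\in\cE$ we have $\la L_Wg,g\ra\geq c\|g\|_\cE^2-C\sum_{\varphi\in\cB}\la g,i\varphi\ra^2$.
\end{lemma}

\begin{proof}
Write $Q(g):=\la L_Wg,g\ra$. If the lemma fails, there are $g_n$ with $\|g_n\|_\cE=1$ and $Q(g_n)+n\sum_\varphi\la g_n,i\varphi\ra^2\leq\frac1n$. Let $g$ be a weak limit of a subsequence. The form $\la f'(W)g,g\ra$ is weakly continuous, so $g\neq0$, $Q(g)\leq0$, and $\la g,i\varphi\ra=0$ for all $\varphi\in\cB$.

For either sign, (S2) gives $\la L_W\cY^\pm,g\ra=Q(\cY^\pm)=0$. Hence $Q\leq0$ on $\spn(g,iW,\Lambda W,\cY^\pm)$, and by (S1) this space has dimension at most $3$. So $g\in\spn(iW,\Lambda W,\cY^\pm)$ for both signs, that is, $g\in\spn(iW,\Lambda W)$. Since $\la g,W\ra=\la g,i\Lambda W\ra=0$ and $\la W,\Lambda W\ra\neq0$, we get $g=0$, a contradiction.
\end{proof}

\subsection{Interaction of two bubbles}
Consider phases $\theta_1,\theta_2$ and scales $\lambda_1,\lambda_2>0$. We abbreviate $\theta:=\theta_2$ and $\lambda:=\lambda_2$, and assume in the rest of this section that
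\begin{equation}\label{eq:P}
\lambda\leq\lambda_0,\qquad\Big|\theta_1+\frac\pi2\Big|+|\lambda_1-1|\leq\lambda,\qquad|\theta|\leq\lambda^{\frac12}.
\end{equation}
For $j\in\{1,2\}$ let $j':=3-j$ and $\varphi_{[j]}:=\eee^{i\theta_j}\varphi_{\lambda_j}$. Define
\[
U_j:=W_{[j]},\qquad w_j:=|U_j|,\qquad U:=U_1+U_2,\qquad L_j:=-\Delta-f'(U_j),\qquad L:=-\Delta-f'(U).
\]
Then $L_j\varphi_{[j]}=\lambda_j^{-2}(L_W\varphi)_{[j]}$, and
\begin{equation}\label{eq:w}
w_1\lesssim1,\qquad w_2\lesssim\rho^k\ \text{ with }\rho:=\lambda|x|^{-2},\qquad w_j^{p-1}\lesssim|x|^{-2},\qquad\|w_j\|_*\sim\lambda_j^2.
\end{equation}
The two phases are almost orthogonal, so $|U|\sim w_1+w_2$. By \eqref{eq:pointwise}, for $g\in\cE$,
\begin{equation}\label{eq:R}
\|R(U,g)\|_*\lesssim\|g\|_\cE^p,\qquad|R(U,g)|\,w_j\lesssim w_j^{p-1}|g|^2,\qquad\int|R(U,g)|\,w_j\lesssim\|g\|_\cE^2.
\end{equation}
Finally, the substitution $s=|x|^2/(N(N-2))$ gives
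\begin{equation}\label{eq:gamma}
\gamma:=\frac{\int W^p}{\int W^2}=\frac{B(\frac N2,1)}{B(\frac N2,\frac{N-4}{2})}=\frac{\kappa^{\frac{N-4}{2}}}{k-2}.
\end{equation}

\begin{lemma}\label{lem:inter}
Let $Z=\varphi_{[j]}$ with $\varphi\in\cB$. Then
\begin{gather}
\|\vD E(U)\|_*+\|(L-L_j)Z\|_*\lesssim\lambda^\sigma,\label{eq:inter1}\\
\int w_1w_2+|\la\vD E(U),Z\ra|\lesssim\lambda^k,\label{eq:inter2}\\
\begin{aligned}
\la\vD E(U),iU_2\ra&=\gamma\|W\|_{L^2}^2\lambda^k\big(\cos\theta+O(\lambda)\big),\\
\la\vD E(U),\Lambda U_2\ra&=\gamma\|W\|_{L^2}^2\lambda^k\big({-}k\sin\theta+O(\lambda)\big).
\end{aligned}\label{eq:inter3}
\end{gather}
\end{lemma}

\begin{proof}
We have $-\vD E(U)=f(U)-f(U_1)-f(U_2)$. Expanding around the larger of $U_1(x)$, $U_2(x)$ for the first term below, and using \eqref{eq:pointwise} directly for the second, we obtain
\begin{equation}\label{eq:G}
|\vD E(U)|+|f'(U)-f'(U_j)|\,w_j\lesssim\min\big(w_2^{p-1}w_1,\ w_1^{p-1}w_2\big)\lesssim\min(\rho^2,\rho^k).
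\end{equation}
The substitution $x=\sqrt\lambda\,y$ gives $\|\min(\rho^2,\rho^k)\|_*=C\lambda^\sigma$, where $C<\infty$ because $N>6$. This proves \eqref{eq:inter1}.

By \eqref{eq:G}, the left side of \eqref{eq:inter2} is at most a constant times
\[
\int\big(w_1w_2+w_1^pw_2+w_2^pw_1\big)\lesssim\lambda^k\int|x|^{2-N}w_1+\int w_2^p\lesssim\lambda^k.
\]

To prove \eqref{eq:inter3}, consider
\[
e:=-\vD E(U)-f'(U_2)U_1(0)=R(U_2,U_1)-f(U_1)+f'(U_2)\big(U_1-U_1(0)\big).
\]
The first expression and \eqref{eq:G} give $|e|\lesssim w_2^{p-1}$. The second gives $|e|\lesssim w_1^p+w_2^{p-1}|x|^2\lesssim1$. Hence $\int|e|w_2\lesssim\int\min(\rho^{k+2},\rho^k)=C\lambda^{k+1}$. Since $\overline{U_1(0)}=i+O(\lambda)$, the symmetry of $f'$ yields, for $j=2$,
\[
\la\vD E(U),Z\ra=-\Re\Big(i\int f'(U_2)Z\Big)+O(\lambda^{k+1}).
\]
For $Z=iU_2$ and $Z=\Lambda U_2$, the integral is obtained by applying $\partial_\theta$ and $-\lambda\partial_\lambda$, respectively, to $\int f(U_2)=\gamma\|W\|_{L^2}^2\lambda^k\eee^{i\theta}$.
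\end{proof}

By the definitions of $L$ and $R$,
\begin{equation}\label{eq:DE}
\vD E(U+g)=\vD E(U)+Lg-R(U,g).
\end{equation}
Integrating along the segment from $U$ to $U+g$ and using \eqref{eq:R} and \eqref{eq:inter1}, we get
\begin{equation}\label{eq:taylor}
E(U+g)-E(U)=\frac12\la Lg,g\ra+O\big(\lambda^\sigma\|g\|_\cE+\|g\|_\cE^{p+1}\big).
\end{equation}

\subsection{Coercivity near a two-bubble}
Fix a smooth $\psi:\bR\to[0,\frac\pi2]$ equal to $\frac\pi2$ on $(-\infty,\frac13]$ and to $0$ on $[\frac23,\infty)$. Set
\[
\chi_1(x):=\sin\psi\Big(\frac{\log|x|}{\log\lambda}\Big),\qquad\chi_2(x):=\cos\psi\Big(\frac{\log|x|}{\log\lambda}\Big),\qquad\eps:=\frac1{|\log\lambda|}.
\]
Every fixed positive power of $\lambda$ is $O(\eps)$. We have $\chi_1^2+\chi_2^2=1$, $\supp\chi_1\subset\{|x|\geq\lambda^{2/3}\}$ and $\supp\chi_2\subset\{|x|\leq\lambda^{1/3}\}$. Together with \eqref{eq:w}, this gives
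\begin{equation}\label{eq:chi}
|x||\nabla\chi_j|+|x|^2|\Delta\chi_j|+|\lambda\partial_\lambda\chi_j|\lesssim\eps,\qquad\qquad w_{j'}^{p-1}\lesssim\lambda^{\frac23}|x|^{-2}\ \text{ on }\supp\chi_j.
\end{equation}
In particular $\|\chi_jg\|_\cE\lesssim\|g\|_\cE$. For $\varphi\in\cB$ define the linear forms
\[
\ell_j^\varphi(g):=\lambda_j^{-2}\la g,i\varphi_{[j]}\ra,\qquad\text{so that}\quad\ell_j^\varphi(g_{[j]})=\la g,i\varphi\ra.
\]

\begin{lemma}\label{lem:two}
For $g\in\cE$ and $g_j:=\chi_jg$,
\begin{align}
\la Lg_j,g_j\ra&\geq c\|g_j\|_\cE^2-C\sum_{\varphi}\ell_j^\varphi(g)^2-C\eps\|g\|_\cE^2,\label{eq:coer1}\\
\la Lg,g\ra&\geq c\|g\|_\cE^2-C\sum_{j,\varphi}\ell_j^\varphi(g)^2.\label{eq:coer2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:pointwise} and \eqref{eq:chi}, $\la Lg_j,g_j\ra=\la L_jg_j,g_j\ra+O(\eps\|g\|_\cE^2)$. Moreover,
\[
|\ell_j^\varphi(g-g_j)|\lesssim\lambda_j^{-2}\|(1-\chi_j)w_j\|_*\|g\|_\cE\lesssim\lambda^{\frac16}\|g\|_\cE,
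\]
since after rescaling the $*$-norm of $W$ is taken only over $|x|\lesssim\lambda^{1/3}$ if $j=1$, and over $|x|\geq\lambda^{-1/3}$ if $j=2$. So \eqref{eq:coer1} follows from Lemma~\ref{lem:one}, rescaled and applied to $g_j$.

The standard localization formula $\sum_j|\nabla g_j|^2=|\nabla g|^2+\sum_j|\nabla\chi_j|^2|g|^2$ shows that $\sum_j\|g_j\|_\cE^2$ and $\sum_j\la Lg_j,g_j\ra$ differ from $\|g\|_\cE^2$ and $\la Lg,g\ra$ by $O(\eps^2\|g\|_\cE^2)$. Summing \eqref{eq:coer1} over $j$ gives \eqref{eq:coer2}.
\end{proof}

\section{Modulation}\label{sec:mod}

\subsection{The modulation equations}
Let $u$ be a solution of \eqref{eq:nls} with values in $H^1$; it is of class $C^1$ with values in $H^{-1}$. For $C^1$ parameters $\theta_j(t)$, $\lambda_j(t)$, write $u=U+g$ and put
\[
b_j:=\frac{\lambda_j'}{\lambda_j},\qquad m_j:=|\theta_j'|+|b_j|,\qquad a_j^\pm:=\ell_j^{\cY^\pm}(g),\qquad\beta:=\gamma\lambda^{k-2}.
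\]
Then
\begin{equation}\label{eq:dtg}
\partial_tU=\sum_j\big(\theta_j'\,iU_j-b_j\Lambda U_j\big),\qquad i\partial_tg=\vD E(u)-i\partial_tU.
\end{equation}
Hence, for $Z=\varphi_{[j]}$ with $\varphi\in\cB$,
\begin{equation}\label{eq:basic}
\ddt\la g,iZ\ra=\la i\partial_tU,Z\ra+\la g,i\partial_tZ\ra-\la\vD E(u),Z\ra,\qquad|\la g,i\partial_tZ\ra|\lesssim\lambda_j^2m_j\|g\|_\cE.
\end{equation}

We impose the orthogonality conditions
\begin{equation}\label{eq:orth}
\la g,iZ\ra=0\qquad\text{for }Z\in\{iU_1,\Lambda U_1,iU_2,\Lambda U_2\}.
\end{equation}
They will hold initially, and we propagate them by requiring the derivative in \eqref{eq:basic} to vanish for these four $Z$. This is a linear system for $(\theta_1',b_1,\theta_2',b_2)$, with coefficients which are smooth in the parameters and continuous in $u\in\cE$. Where it is invertible, it is an ordinary differential equation, which we take as the definition of the parameters. In particular, they depend continuously on $u$.

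The \emph{bootstrap conditions} are \eqref{eq:P} together with
\begin{equation}\label{eq:B}
\|g\|_\cE\leq\lambda^{\frac N4},\qquad|a_j^-|\leq\lambda^\sigma,\qquad|a_j^+|\leq\lambda^\sigma\qquad(j=1,2).
\end{equation}
Under these conditions, \eqref{eq:DE}, \eqref{eq:R} and \eqref{eq:inter1} give, for $Z=\varphi_{[j]}$,
\begin{equation}\label{eq:test}
\la\vD E(u),Z\ra=\la\vD E(U),Z\ra+\la g,L_jZ\ra+O(\lambda^{k+1}).
\end{equation}

\begin{lemma}\label{lem:mod}
At any time at which the bootstrap conditions hold, the system is invertible, and
\begin{equation}\label{eq:mod}
\lambda_j^2m_j\lesssim\lambda^k,\qquad\frac{\lambda'}{\lambda}=\beta\big(1+O(\lambda)\big),\qquad\theta'=\beta\big({-}k\sin\theta+O(\lambda)\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $\la\Lambda U_j,U_j\ra=-\lambda_j^2\|W\|_{L^2}^2$ and $\int w_1w_2\lesssim\lambda^k$, the system reads
\begin{align*}
\|W\|_{L^2}^2\lambda_j^2b_j&=\la\vD E(u),iU_j\ra+O\big(\lambda^km_{j'}+\lambda^{\frac N4}\lambda_j^2m_j\big),\\
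\|W\|_{L^2}^2\lambda_j^2\theta_j'&=\la\vD E(u),\Lambda U_j\ra+O\big(\lambda^km_{j'}+\lambda^{\frac N4}\lambda_j^2m_j\big),
\end{align*}
where the $O$-terms are linear in the unknowns. After division by $\|W\|_{L^2}^2\lambda_j^2$, its matrix is $\mathrm{Id}+O(\lambda^{1/2})$, hence invertible.

As $L_j(iU_j)=L_j(\Lambda U_j)=0$, the brackets on the right are $O(\lambda^k)$ by \eqref{eq:test} and \eqref{eq:inter2}. This gives first $m_1+m_2\lesssim\lambda^{k-2}$, and then $\lambda_j^2m_j\lesssim\lambda^k$. The $O$-terms are therefore $O(\lambda^{k+1})$. We conclude by \eqref{eq:test}, \eqref{eq:inter3} and $\cos\theta=1+O(\lambda)$.
\end{proof}

In particular $\lambda'\sim\lambda^{k-1}>0$, and
\begin{equation}\label{eq:dtU}
m_j\lesssim\beta,\qquad\|\partial_tU\|_*\lesssim\lambda^k,\qquad|\partial_tU+\beta\Lambda U_2|\lesssim\lambda^{\frac12}\beta\,(w_1+w_2).
\end{equation}

\subsection{The stable and unstable components}

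\begin{lemma}\label{lem:modes}
Under the bootstrap conditions, $\lambda_j^2\,(a_j^\pm)'=\pm\nu a_j^\pm+O(\lambda^k)$.
\end{lemma}

\begin{proof}
Take $Z=\cY^\pm_{[j]}$ in \eqref{eq:basic}. By \eqref{eq:test}, \eqref{eq:inter2}, \eqref{eq:mod} and \eqref{eq:dtU},
\[
(\lambda_j^2a_j^\pm)'=-\la g,L_jZ\ra+O(\lambda^k)=\pm\nu a_j^\pm+O(\lambda^k).
\]
It remains to note that $|(\lambda_j^2)'|\lesssim\lambda^k$.
\end{proof}

\section{Bootstrap}

Fix $\lambda_*\in(0,\lambda_0)$ and take as initial parameters
\[
(\theta_1,\lambda_1,\theta,\lambda)(0)=\Big({-}\frac\pi2,1,0,\lambda_*\Big).
\]
Let $(\phi^\varphi)_{\varphi\in\cB}$ be the basis of $\spn(i\cB)$ dual to $(i\varphi)_{\varphi\in\cB}$ for $\la\cdot,\cdot\ra$. By \eqref{eq:inter2}, the matrix of the eight forms $\ell_j^\varphi$ on the eight functions $\phi^\varphi_{[j]}$ is $\mathrm{Id}+O(\lambda_*^{k-2})$. So for each $s\in[-1,1]^2$ there is a unique linear combination $g^s$ of these functions which satisfies \eqref{eq:orth} and
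\begin{equation}\label{eq:init}
a_j^-=0,\qquad a_j^+=s_j\lambda_*^\sigma\qquad(j=1,2).
\end{equation}
It is linear in $s$, and $\|g^s\|_{H^1}\lesssim\lambda_*^\sigma$. Let $u^s$ be the solution of \eqref{eq:nls} with $u^s(0)=-iW+W_{\lambda_*}+g^s$, decomposed as in Section~\ref{sec:mod}. The bootstrap conditions hold at $t=0$.

\begin{proposition}\label{prop:boot}
Suppose that $u^s$ satisfies the bootstrap conditions on $[0,\tau]$. Then all the inequalities in \eqref{eq:P} and \eqref{eq:B} are strict on $[0,\tau]$, except possibly $\lambda\leq\lambda_0$ and $|a_j^+|\leq\lambda^\sigma$.
\end{proposition}

The proof rests on the next two lemmas, in which the same hypothesis is made and $u=u^s$.

\subsection{The energy and its virial correction}
Set $X:=\la R(U,g),\Lambda U_2\ra$.

\begin{lemma}\label{lem:energy}
We have $\ddt\big(E(u)-E(U)\big)=\beta X+O\big(\eps\beta\lambda^{\frac N2}\big)$.
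\end{lemma}

\begin{proof}
By \eqref{eq:dtg}, $\partial_tU$ is a linear combination of the four functions $Z$ in \eqref{eq:orth}. Take the same combination of the identities \eqref{eq:basic}, whose left sides vanish. Since $\la i\partial_tU,\partial_tU\ra=0$, we obtain
\[
|\la\vD E(u),\partial_tU\ra|\lesssim\sum_j\lambda_j^2m_j^2\|g\|_\cE\lesssim\beta\lambda^k\|g\|_\cE.
\]
By conservation of energy and \eqref{eq:DE},
\[
\ddt\big(E(u)-E(U)\big)=-\la\vD E(U),\partial_tU\ra=-\la\vD E(u),\partial_tU\ra+\la g,L\partial_tU\ra-\la R(U,g),\partial_tU\ra.
\]
As $L_j\partial_tU_j=0$, the middle term on the right is $O(\beta\lambda^\sigma\|g\|_\cE)$ by \eqref{eq:inter1}. The last term equals $\beta X+O(\lambda^{1/2}\beta\|g\|_\cE^2)$ by \eqref{eq:dtU} and \eqref{eq:R}. All three errors are $O(\beta\lambda^{\frac{N+1}{2}})$.
\end{proof}

Now let
\[
h:=\chi_2g,\qquad P:=\frac12\la h,i\Lambda_0h\ra.
\]
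Since $h$ is supported in the unit ball, $|P|\lesssim\|h\|_*\|h\|_\cE\lesssim\|g\|_\cE^2$.

\begin{lemma}\label{lem:virial}
The function $P$ is absolutely continuous, and $P'\leq-X+C\eps\lambda^{\frac N2}$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the equation for $h$.}
Let $A:=f(U+h)-f(U)=f'(U)h+R(U,h)$, so that $\|A\|_*\lesssim\|g\|_\cE$. By \eqref{eq:dtg} and \eqref{eq:DE},
\[
i\partial_th+\Delta h=\Phi:=-A+e,
\]
where
\[
e:=2\nabla\chi_2\cdot\nabla g+(\Delta\chi_2+i\partial_t\chi_2)g+\chi_2\big(\vD E(U)-i\partial_tU\big)+R(U,h)-\chi_2R(U,g).
\]
From \eqref{eq:chi}, \eqref{eq:inter1}, \eqref{eq:dtU} and \eqref{eq:R} we get
\[
\|e\|_*\lesssim\eps\|g\|_\cE+\lambda^\sigma+\lambda^k+\|g\|_\cE^p\lesssim\eps\lambda^{\frac N4}.
\]

\textbf{Step 2: the virial identity.}
If $h$ is smooth in $x$, the symmetry of $i\Lambda_0$ and the identity $\la\Delta h,\Lambda h\ra=0$ give
\begin{equation}\label{eq:virial}
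P'=-\la i\partial_th,\Lambda_0h\ra=-\|h\|_\cE^2-\la\Phi,\Lambda_0h\ra.
\end{equation}
In general, convolve $h$ and $\Phi$ in $x$ with a compactly supported radial mollifier, integrate \eqref{eq:virial} in time, and pass to the limit using \eqref{eq:star}. This is legitimate because mollifiers are uniformly bounded, and converge strongly to the identity, both in $\cE$ and in the norm $\|\cdot\|_*$. For the latter norm, which is the $\dot H^1$ norm of the Fourier transform, this follows from Hardy's inequality and dominated convergence. Thus $P$ is absolutely continuous, and almost everywhere
\begin{equation}\label{eq:virial2}
P'=-\|h\|_\cE^2+\la A,h\ra+\la A,\Lambda h\ra-\la e,\Lambda_0h\ra=-\la Lh,h\ra+\la A,\Lambda h\ra+O\big(\eps\lambda^{\frac N2}\big).
\end{equation}

\textbf{Step 3: scale invariance.}
The function $G(a,z):=F(a+z)-F(a)-\Re\big(\overline{f(a)}z\big)$ is $C^1$ and homogeneous of degree $p+1=N/k$. Its gradients in $a$ and in $z$ are $R(a,z)$ and $f(a+z)-f(a)$. By Euler's relation,
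\[
\Re\big(\overline{R(U,h)}\,\Lambda U+\overline A\,\Lambda h\big)=\operatorname{div}\big(x\,G(U,h)\big)\qquad\text{for }x\neq0.
\]
The left side is integrable. The radial function $G(U,h)$ is integrable and compactly supported, so the flux through the sphere $|x|=r$ tends to $0$ along some sequence $r\to0$. Hence
\begin{equation}\label{eq:scale}
\la A,\Lambda h\ra=-\la R(U,h),\Lambda U\ra.
\end{equation}

\textbf{Step 4: conclusion.}
We have $|h|\leq|g|$ everywhere, $h=0$ outside $\supp\chi_2$, and $h=g$ outside $\supp\chi_1$. So \eqref{eq:R} and \eqref{eq:chi} give
\[
\big|\la R(U,h),\Lambda U\ra-X\big|\lesssim\int_{\supp\chi_2}w_1^{p-1}|g|^2+\int_{\supp\chi_1}w_2^{p-1}|g|^2\lesssim\lambda^{\frac23}\|g\|_\cE^2.
\]
Finally, $\la Lh,h\ra\geq-C\eps\lambda^{N/2}$ by \eqref{eq:coer1}, \eqref{eq:orth} and \eqref{eq:B}. Inserting these two bounds and \eqref{eq:scale} in \eqref{eq:virial2} proves the lemma.
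\end{proof}

\subsection{Closing the bootstrap}

\begin{proof}[Proof of Proposition~\ref{prop:boot}]
Recall that $\lambda$, and therefore $\eps$, increases with time. By \eqref{eq:mod}, $m_1\lesssim\lambda\lambda'$, so $|\theta_1+\frac\pi2|+|\lambda_1-1|\lesssim\lambda^2$.

Suppose that $|\theta|=\lambda^{1/2}$ at some time $t$, necessarily positive. By \eqref{eq:mod}, $|\theta|$ has a negative derivative at $t$. Then $|\theta|>\lambda^{1/2}$ just before $t$, which is excluded. The same argument, with Lemma~\ref{lem:modes} and $\sigma<k$, shows that $|a_j^-|<\lambda^\sigma$.

It remains to estimate $g$. Let $\Psi:=E(u)-E(U)+\beta P$. Since $|\beta'P|\lesssim\beta^2\lambda^{N/2}$, Lemmas~\ref{lem:energy} and~\ref{lem:virial} give
\[
\Psi'\leq C\eps\beta\lambda^{\frac N2}\leq C\eps\big(\lambda^{\frac N2}\big)'.
\]
By \eqref{eq:taylor}, $\Psi=\frac12\la Lg,g\ra+O(\eps\lambda^{N/2})$. As $\|g(0)\|_\cE\lesssim\lambda_*^\sigma$, we have $\Psi\leq C\eps\lambda^{N/2}$ at $t=0$, and by integration, with a larger $C$, on all of $[0,\tau]$. Now \eqref{eq:coer2}, \eqref{eq:orth} and \eqref{eq:B} yield
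\[
\|g\|_\cE^2\lesssim\la Lg,g\ra+\lambda^{2\sigma}\lesssim\eps\lambda^{\frac N2}.
\]
For $\lambda_0$ small, this gives $\|g\|_\cE<\lambda^{N/4}$.
\end{proof}

\subsection{The topological argument and the limit}

\begin{proposition}\label{prop:shoot}
For every $\lambda_*\in(0,\lambda_0)$ there are $s\in[-1,1]^2$ and $\tau>0$ such that $u^s$ satisfies the bootstrap conditions on $[0,\tau]$ and $\lambda(\tau)=\lambda_0$.
\end{proposition}

\begin{proof}
Let $\tau(s)$ be the supremum of the times $t\geq0$ such that $u^s$ and its parameters are defined and satisfy the bootstrap conditions on $[0,t]$. It is finite because $\lambda'\gtrsim\lambda_*^{k-1}$. Before $\tau(s)$, the function $U$ stays in a compact subset of $\cE$ and $\|g\|_\cE\leq\lambda_0^{N/4}$, so $u^s$ extends beyond $\tau(s)$ by Lemma~\ref{lem:exist}. By Lemma~\ref{lem:mod}, so do the parameters. The bootstrap conditions hold on $[0,\tau(s)]$ by continuity.

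Suppose that $\lambda(\tau(s))<\lambda_0$ for every $s$. Then Proposition~\ref{prop:boot} forces $\max_j|a_j^+|=\lambda^\sigma$ at time $\tau(s)$. At any time in $[0,\tau(s)]$ at which $|a_j^+|=\lambda^\sigma$, Lemma~\ref{lem:modes} gives
\[
\ddt\big(|a_j^+|-\lambda^\sigma\big)\geq\lambda_j^{-2}\big(\nu\lambda^\sigma-C\lambda^k\big)-C\beta\lambda^\sigma>0.
\]
So all the bootstrap inequalities are strict on $[0,\tau(s))$, and one of them fails immediately after $\tau(s)$. By continuous dependence on the data, $\tau(s)$ is continuous in $s$. Moreover, $\tau(s)=0$ on the boundary of the square. In view of \eqref{eq:init}, the map
\[
s\mapsto\big(\lambda^{-\sigma}a_1^+,\ \lambda^{-\sigma}a_2^+\big)\big|_{t=\tau(s)}
\]
is a continuous retraction of $[-1,1]^2$ onto its boundary, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:gamma}, $\bar\lambda(t)^{2-k}=(k-2)\gamma|t|$. Define $T_0<0$ by $\bar\lambda(T_0)=\lambda_0$. Apply Proposition~\ref{prop:shoot} to a sequence of values $\lambda_*\to0$, and translate each solution in time so that its final time is $T_0$. We obtain solutions $u_n$ on intervals $[T_n,T_0]$, satisfying the bootstrap conditions, with $\lambda(T_0)=\lambda_0$.

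By \eqref{eq:mod}, $(\lambda^{2-k})'=-(k-2)\gamma+O(\lambda^{2-k}\lambda')$. Integrating from $t$ to $T_0$ and using $k\geq\frac52$, we find
\[
\big|\lambda(t)^{2-k}-\bar\lambda(t)^{2-k}\big|\lesssim\int_{\lambda(t)}^{\lambda_0}y^{2-k}\ud y\leq\lambda(t)^{\frac52-k}\int_0^1y^{-\frac12}\ud y.
\]
Thus $\lambda/\bar\lambda=1+O(\lambda^{1/2})$, uniformly in $n$. In particular $T_n\to-\infty$. Together with \eqref{eq:P} and \eqref{eq:B}, this gives
\begin{equation}\label{eq:uniform}
\big\|u_n(t)-\big({-}iW+W_{\bar\lambda(t)}\big)\big\|_\cE\lesssim\bar\lambda(t)^{\frac12}\lesssim|t|^{-\frac1{N-6}},\qquad T_n\leq t\leq T_0.
\end{equation}

By conservation of mass, the $u_n$ are uniformly bounded in $H^1$. On any compact interval $I\subset(-\infty,T_0]$, the scale $\lambda$ is bounded below uniformly in $n$, so $u_n(t)$ stays within distance $\lambda_0^{N/4}$ of a fixed compact subset of $\cE$. Lemma~\ref{lem:limit} and a diagonal extraction give a solution $u$ on $(-\infty,T_0]$ such that, along a subsequence, $u_n(t)\rightharpoonup u(t)$ in $H^1$ for every $t$. Then \eqref{eq:main} follows from \eqref{eq:uniform} by weak lower semicontinuity of the norm.
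\end{proof}

\appendix
\section{Cauchy theory}\label{sec:cauchy}

Let $(q,r):=\big(\frac{2N}{N-2},\frac{2N^2}{N^2-2N+4}\big)$, which is an admissible pair, and put $\|u\|_{S(I)}:=\|\nabla u\|_{L^q(I;L^r)}$. A \emph{solution} on an interval $I$ is a function $u\in C(I;H^1)$ which satisfies the Duhamel formula for \eqref{eq:nls} and has finite $S$-norm on compact subintervals. We use the Strichartz estimates and the following standard facts; see \cite{CW}, \cite{TV} and \cite[Section 3]{KV13}.
\begin{itemize}
\item[(C1)] Each $u_0\in H^1$ generates a unique maximal solution. It conserves mass and energy, and it is radial if $u_0$ is. If $u_{0,n}\to u_0$ in $H^1$ and $I$ is a compact subinterval of the lifespan of $u$, then $u_n$ is defined on $I$ for large $n$ and $u_n\to u$ in $C(I;\dot H^1)$.
\item[(C2)] There is $\delta=\delta(N)>0$ such that if $u_0\in H^1$, $I\ni0$ is a compact interval and $\|\eee^{it\Delta}u_0\|_{S(I)}\leq\delta$, then the solution exists on $I$ and $\|u\|_{S(I)}\leq2\delta$.
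\end{itemize}

\begin{lemma}\label{lem:exist}
There is $\eta=\eta(N)>0$ with the following property. For each compact $K\subset\cE$ there is $\tau_K>0$ such that every $u_0\in H^1$ with $\dist_\cE(u_0,K)\leq\eta$ generates a solution on $I=[-\tau_K,\tau_K]$ with $\|u\|_{S(I)}\leq2\delta$.
\end{lemma}

\begin{proof}
By the Strichartz estimates and compactness, $\sup_{v\in K}\|\eee^{it\Delta}v\|_{S(I)}\leq\delta/2$ if $\tau_K$ is small. Then $\|\eee^{it\Delta}u_0\|_{S(I)}\leq\delta/2+C\eta\leq\delta$, and (C2) applies.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $K\subset\cE$ be compact. Let $u_n$ be solutions on a compact interval $I$, bounded in $L^\infty(I;H^1)$, with $\dist_\cE(u_n(t),K)\leq\eta$ for all $n$ and $t$. Then there is a solution $u$ on $I$ such that, along a subsequence, $u_n(t)\rightharpoonup u(t)$ in $H^1$ for every $t\in I$.
\end{lemma}

\begin{proof}
By the equation, $\partial_tu_n$ is bounded in $L^\infty(I;H^{-1})$. The Arzel\`a--Ascoli theorem gives a subsequence with $u_n(t)\rightharpoonup u(t)$ in $H^1$ for all $t$. The limit is bounded in $H^1$ and Lipschitz in $H^{-1}$, hence continuous in $L^2$. By Rellich's theorem, $f(u_n(t))\rightharpoonup f(u(t))$ in $H^{-1}$, so $u$ satisfies the Duhamel formula.

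By Lemma~\ref{lem:exist}, $\|u_n\|_{S(I)}$ is bounded, so $\|u\|_{S(I)}<\infty$. The H\"older and Sobolev inequalities give $\|\nabla f(u)\|_{L^{q'}(I;L^{r'})}\lesssim\|u\|_{S(I)}^p$, and the Strichartz estimates then yield $\nabla u\in C(I;L^2)$.
\end{proof}

\end{document}
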